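\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\NN{{\mathcal N}}
\def\CC{{\mathcal C}}
\def\HH{{\mathcal H}}
\def\DD{{\mathcal D}}
\def\SO{{\mathrm{SO}}}
\def\Fix{{\mathrm{Fix}}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}

\begin{document}

\title{Finite groups and cyclic branched covers of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed hyperbolic 3-manifold is a cyclic branched cover of at most thirty links in $S^3$, with no restriction on the degrees or on the numbers of components. Universal bounds were known for knots and for 2-fold covers. The proof does not use the classification of finite simple groups. We also prove that a 3-manifold other than $S^3$ which contains no non-separating torus is a cyclic branched cover of a knot for at most nine degrees.
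\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an oriented link in $S^3$ and let $n\geq 2$. The \textit{$n$-fold cyclic branched cover} $\Sigma_n(L)$ is defined by the homomorphism from the group of $L$ to $\Z_n$ which sends every positive meridian to $1$. This paper is about the number of ways in which a given 3-manifold can be written as $\Sigma_n(L)$. We identify two pairs $(L,n)$ and $(L',n')$ when $n=n'$ and a homeomorphism of $S^3$ takes $L$ to $L'$. Unless a boundary is mentioned, 3-manifolds are closed, connected and oriented. All actions are smooth and preserve the orientation.

For general 3-manifolds the number of such pairs is unbounded, and the problem has been studied mostly for hyperbolic ones; see the survey \cite{Pao26}. Two cases are understood. The first is $n=2$. A hyperbolic 3-manifold is the 2-fold branched cover of at most nine knots \cite{Ren00}, and more generally of at most nine links \cite{MR02}. Nine is attained \cite{Kaw06}, and for links with more than two components the bound drops to three \cite[Corollary 1]{Mec18}. The second case is that of knots. After partial results in \cite{RZ01}, Boileau, Franchi, Mecchia, Paoluzzi and Zimmermann \cite{BFMPZ18} proved that a hyperbolic 3-manifold is a cyclic branched cover of at most fifteen knots, all degrees taken together.

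For links, covers of one fixed degree $n>2$ were considered by Zimmermann \cite{Zim97, Zim98}; see also the discussion at the end of \cite{Pao05}. To our knowledge it has remained open whether there is any universal bound when the degree varies. Our main result is that there is one.

\begin{Theorem}\label{th:links}
If $M$ is a hyperbolic 3-manifold, there are at most $30$ pairs $(L,n)$ such that $M\cong\Sigma_n(L)$. At most $21$ of them have $n>2$.
\end{Theorem}

We call a cyclic group $C$ of order $n\geq 3$ acting on $M$ \textit{hyperelliptic} if it is the deck group of a covering $M\cong\Sigma_n(L)\to S^3$. Note that order two is excluded. Theorem~\ref{th:links} follows from a statement in which hyperbolicity plays no role.

\begin{Theorem}\label{th:groups}
A finite group acting on a 3-manifold other than $S^3$ has at most $21$ conjugacy classes of hyperelliptic subgroups.
\end{Theorem}

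The proof for knots in \cite{BFMPZ18} starts from the fact that the normalizer of $C$ preserves a circle, and so has an abelian subgroup of index at most two. It then appeals to the classification of finite simple groups. For links this starting point is lost, because the normalizer can permute the components of the fixed-point set.

We follow instead the approach that Mecchia \cite{Mec18} introduced for involutions with quotient $S^3$ and more than two fixed circles. He takes all such involutions lying in one Sylow 2-subgroup, and shows by passing to quotient spheres that they generate a group which is dihedral or of order two. This group is weakly closed, and so it restricts conjugation in the ambient group. For orders greater than two we obtain the following counterpart, valid at every prime.

\begin{Proposition}\label{prop:commute}
Let $G$ be a finite group acting on a 3-manifold other than $S^3$, and let $S$ be a $p$-subgroup of $G$. The hyperelliptic subgroups $C$ of $G$ with $|C\cap S|\geq 3$ commute with one another, and there are at most three of them.
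\end{Proposition}

\begin{Corollary}\label{cor:three}
Let $q$ be $4$ or an odd prime. If $M$ is a hyperbolic 3-manifold, there are at most three pairs $(L,n)$ such that $M\cong\Sigma_n(L)$ and $q$ divides $n$. This bound is optimal.
\end{Corollary}

The remaining difficulty is to compare different primes. At the corresponding point, \cite{Mec18} and \cite{BFMPZ18} turn to classification theorems for simple groups. We count elements instead, in the spirit of the classical determination of the finite subgroups of $\SO(3)$. Proposition~\ref{prop:commute} implies that each relevant prime $p\geq5$ accounts for a definite proportion of the elements of $G$. If there were too many primes, these sets of elements would overlap enough to produce four commuting hyperelliptic subgroups, which cannot exist.

\vskip1em

We also consider manifolds which are not hyperbolic, for which one can ask for a bound on the number of degrees \cite{Pao26}. A hyperbolic manifold is a cyclic branched cover of a knot for at most nine degrees (see \cite{Pao26}), but for general manifolds the results of \cite{BPZ08, BFMPZ18} concern prime degrees only. Circle bundles over surfaces of large genus show that some hypothesis is needed for arbitrary degrees (Remark~\ref{rem:torus}). We prove that it is enough to exclude non-separating tori.

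\begin{Theorem}\label{th:degrees}
Let $M$ be a 3-manifold other than $S^3$ which contains no non-separating torus, for instance a rational homology sphere. There are at most nine integers $n\geq2$ such that $M$ is the $n$-fold cyclic branched cover of a knot.
\end{Theorem}

We do not claim that the constants in the three theorems are optimal. By \cite{Kaw06}, the best constant in Theorem~\ref{th:links} is at least nine.

Until the end of Section~\ref{sect:arbitrary}, $G$ denotes a finite group acting faithfully on a 3-manifold $M\not\cong S^3$, by isometries of some Riemannian metric.

\subsection*{Organization of the paper} Section~\ref{sect:normalizers} describes normalizers of hyperelliptic subgroups and commuting families of them. Section~\ref{sect:p-groups} contains the proof of Proposition~\ref{prop:commute} and its consequences for Sylow subgroups. Theorems~\ref{th:links} and~\ref{th:groups} and Corollary~\ref{cor:three} are proved in Section~\ref{sect:arbitrary}, and Theorem~\ref{th:degrees} in Section~\ref{sect:toroidal}.

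\section{Normalizers of hyperelliptic subgroups}\label{sect:normalizers}

We first list the facts about actions on $S^3$ that will be needed.

\begin{remark}\label{rem:sphere}
A finite group acting on $S^3$ is conjugate to a subgroup of $\SO(4)$ \cite{BLP05, DL09}. We use the following consequences.
\begin{enumerate}
\item A non-trivial cyclic group with a global fixed point is a group of rotations. It acts freely outside a great circle, its \textit{axis}, and the quotient is $S^3$. Two commuting rotations of order at least three have equal or orthogonal axes. Hence a commuting family of such rotations has at most two axes.
\item We have $\SO(4)/\{\pm1\}\cong\SO(3)\times\SO(3)$, and a rotation of order $n$ has order $n$ in both factors. A subgroup of odd order embeds in the product of its two projections, which are cyclic, so it is abelian of rank at most two. An element normalizing it centralizes or inverts each projection. Hence the square of such an element centralizes the subgroup.
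\item In a finite group which leaves a simple closed curve invariant, the elements preserving the orientation of the curve form an abelian subgroup. The other elements invert this subgroup (see \cite[Remark 1]{Mec18}).
\end{enumerate}
\end{remark}

Let $C$ be hyperelliptic of order $n$. All its non-trivial elements have the same fixed-point set $\Fix(C)$. Some generator $\psi$ rotates by $2\pi/n$ about every component of $\Fix(C)$, and $\psi^{-1}$ is the only other generator with this property. Since $n\geq3$, the sense of rotation of $\psi$ orients $\Fix(C)$. Therefore \textit{an element of $\NN_G(C)$ either centralizes $C$ and preserves the orientation of $\Fix(C)$, or inverts $C$ and reverses that orientation}. The group $\NN_G(C)/C$ acts faithfully on $M/C\cong S^3$.

\begin{Lemma}\label{lem:basic}
Let $C$ and $D$ be distinct hyperelliptic subgroups of $G$.
\begin{enumerate}
\item $\Fix(C)\neq\Fix(D)$ and $C\cap D=1$. In particular, an element normalizing a non-trivial subgroup of $C$ normalizes $C$.
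\item If an element of $D$ of order at least three normalizes $C$, then $C$ and $D$ commute.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Suppose that $\Fix(C)=\Fix(D)$. The group $Z$ fixing this set pointwise is cyclic and contains $C$ and $D$, and we may assume that $Z\neq C$. The non-trivial group $Z/C$ acts on $M/C\cong S^3$ and fixes the branch link pointwise. So this link is a trivial knot and $M\cong S^3$, which is excluded. Thus the fixed-point sets differ, and $C\cap D=1$. The last assertion follows on taking for $D$ a conjugate of $C$.

(2) Let $d$ be such an element. Then $d^2\neq1$ centralizes $C$, so $C$ normalizes $D$ by (1). It follows that $[C,d]\leq C\cap D=1$. As $d\neq d^{-1}$, no element of $C$ inverts $D$. Hence $C$ centralizes $D$.
\end{proof}

\begin{Lemma}\label{lem:character}
A hyperelliptic subgroup $C$ meets the commutator subgroup of $\CC_G(C)$ trivially.
\end{Lemma}

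\begin{proof}
Let $n=|C|$, let $L\subset M/C$ be the oriented branch link, and let $u\in H^1(S^3\setminus L;\Z)$ take the value $1$ on all positive meridians. The group $\CC_G(C)/C$ preserves the orientation of $L$, so it fixes $u$. By averaging, $u$ is represented by an invariant closed 1-form. Let $\omega$ be the lift of this form to $M\setminus\Fix(C)$. The periods of $\omega$ are multiples of $n$, so $\omega/n=df$ for a map $f\colon M\setminus\Fix(C)\to\R/\Z$.

For $g\in\CC_G(C)$ the difference $f\circ g-f$ is a constant $\chi(g)$. This defines a homomorphism $\chi\colon\CC_G(C)\to\R/\Z$ with $\chi(\psi)=1/n$, and so $\chi$ is injective on $C$.
\end{proof}

The configurations in the next lemma are familiar in the case of knots; see \cite{Zim98, RZ01}.

\begin{Lemma}\label{lem:family}
Let $C_1,\dots,C_k$ be distinct, pairwise commuting hyperelliptic subgroups, with $k\geq2$, and let $A$ be the group they generate.
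\begin{enumerate}
\item $k\leq3$ and $A=C_1\times\dots\times C_k$.
\item Every element of $A$ with a fixed point lies in some $C_i$.
\item $M/A\cong S^3$, and the sets $\Fix(C_i)$ project to disjoint oriented circles $\Lambda_i$. If $k=3$, any two of these circles form a Hopf link.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let first $k=2$. By Lemma~\ref{lem:basic} we have $A=C_1\times C_2$. So $C_2$ acts faithfully on $M/C_1$, as a group of rotations with some axis $\alpha$, and $M/A\cong S^3$.

The group $C_1$ preserves $\Fix(C_2)$ together with its orientation. Hence each component of $\Fix(C_2)$ projects onto a circle in $M/C_1$, which must be $\alpha$. It follows that $\Fix(C_2)$ is the full preimage of $\alpha$, and that $C_1$ permutes its components transitively. The same holds with the indices exchanged.

Suppose that $C_1$ and $C_2$ have a common fixed point. Commuting rotations of $\R^3$ of order at least three have the same axis, so the two fixed-point sets share a component. By transitivity they coincide, against Lemma~\ref{lem:basic}. This proves (3).

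Suppose that $c_1c_2$ fixes a point $x$, where $c_i\in C_i$ and $c_2\neq1$. Then $x$ lies over $\alpha$, so it is fixed by $c_2$, and hence by $c_1$. Therefore $c_1=1$, which proves (2).

Let now $k\geq3$. The groups $C_2,\dots,C_k$ act on $M/C_1$ as commuting groups of rotations, and by the first part their axes are distinct. So $k=3$ and the two axes are orthogonal. Thus $C_2\times C_3$ acts faithfully on $M/C_1$, the quotient is $S^3$, and $\Lambda_2\cup\Lambda_3$ is a Hopf link. By symmetry we obtain (1) and (3). Finally, if $c_1c_2c_3$ has a fixed point in $M$, then $c_2c_3$ has one in $M/C_1$. So $c_2=1$ or $c_3=1$, and (2) follows from the case $k=2$.
\end{proof}

\section{Finite $p$-groups and hyperelliptic subgroups}\label{sect:p-groups}

For a $p$-subgroup $S$ of $G$, we write $\HH(S)$ for the set of hyperelliptic subgroups $C$ of $G$ with $|C\cap S|\geq3$.

\begin{proof}[Proof of Proposition~\ref{prop:commute}]
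By Lemma~\ref{lem:family} it suffices to show that the members of $\HH(S)$ commute. We use induction on $|S|$. Suppose that $C,D\in\HH(S)$ do not commute, and let $d$ generate $D\cap S$.

Since $C\cap D=1$, the group $C\cap S$ lies in a maximal subgroup $S_0$ of $S$, and $S_0$ is normal in $S$. By induction $\HH(S_0)$ consists of at most three commuting groups. It contains $C$ and is invariant under conjugation by $d$. By Lemma~\ref{lem:basic}(2), the element $d$ does not normalize $C$. Hence $p\leq3$, and the orbit of $C$ under $\langle d\rangle$ consists of $p$ commuting groups $C_1=C,\dots,C_p$. Let $A$ be their product.

Suppose that $p=2$. The powers of $d$ have fixed points and $D\neq C_1,C_2$, so $\langle d\rangle\cap A=1$ by Lemmas~\ref{lem:basic} and~\ref{lem:family}. Thus $\langle d\rangle$ acts faithfully on $M/A\cong S^3$ as a group of rotations. Since $d$ exchanges the disjoint circles $\Lambda_1$ and $\Lambda_2$, its axis misses both. So $d^2$ acts on $\Lambda_1$ without fixed points. It therefore preserves the orientation of $\Lambda_1$ and centralizes $C$. By Lemma~\ref{lem:basic}(1) the group $C$ normalizes $D$, and by Lemma~\ref{lem:basic}(2) the two groups commute. This is a contradiction.

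Suppose that $p=3$. The element $d^3$ normalizes $C$, so $d^3=1$ by Lemma~\ref{lem:basic}(2). Choose $x_1\in C_1$ of order three and put
$$x_2=dx_1d^{-1},\qquad x_3=dx_2d^{-1},\qquad z=x_1x_2x_3,\qquad a=x_2x_3^2.$$
The element $z$ has order three and commutes with $d$, and we have
$$ada^{-1}=zd,\qquad a^2da^{-2}=z^2d.$$
Let $D'=aDa^{-1}$. Its element $zd$ centralizes $d$, so $D$ and $D'$ commute by Lemma~\ref{lem:basic}. They are distinct, for otherwise $\langle d\rangle=\langle z\rangle$ would lie in $A$ and normalize $C$. Now $z^2d=d^{-1}(zd)^2$ is an element of $D\times D'$ lying in neither factor. It has fixed points, being conjugate to $d$. This contradicts Lemma~\ref{lem:family}(2).
\end{proof}

For the rest of this section, $p\geq5$ is a prime and $S$ is a Sylow $p$-subgroup of $G$ such that $\HH(S)$ is not empty. We put
$$k=|\HH(S)|,\qquad W=\NN_G(S)/\CC_G(S).$$
By Lemma~\ref{lem:basic}(1), the group $W$ acts on $\HH(S)$. We denote by $W_0$ the kernel of this action.

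We use two standard facts on an automorphism of order prime to $p$ of an abelian $p$-group \cite[Chapter 5]{Gor80}. It is trivial if it is trivial on an invariant subgroup and on the quotient. It is also trivial if it fixes all elements of order $p$.

\begin{Lemma}\label{lem:sylow}
The group $S$ is abelian of rank at most three, and the following hold.
\begin{enumerate}
\item The stabilizer in $W$ of a member of $\HH(S)$ is an elementary abelian 2-group. In particular, no prime greater than three divides $|W|$.
\item If $k=2$, the action on the two members of $\HH(S)$ embeds $W_0$ in $\{\pm1\}^2$. An element with image $(-1,-1)$ fixes no non-trivial element of $S$.
\item If $k=3$, then $S$ has rank three and $W_0$ acts on the elements of order $p$ by a common sign. In particular $|W_0|\leq2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $C\in\HH(S)$. Since $k\leq3<p$, the group $S$ normalizes $C$, and having odd order it centralizes $C$. By Remark~\ref{rem:sphere}(2), the quotient $S/(S\cap C)$ is abelian of rank at most two. So the commutator subgroup of $S$ lies in $C$, and it is trivial by Lemma~\ref{lem:character}. Hence $S$ is abelian of rank at most three, and $|W|$ is prime to $p$.

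(1) If $w\in W$ fixes $C$, then $w^2$ is trivial on $S\cap C$. It is trivial on $S/(S\cap C)$ by Remark~\ref{rem:sphere}(2). So $w^2=1$. The stabilizer of $C$ has index at most three in $W$.

(2) Let $A=C_1\times C_2$ be as in Lemma~\ref{lem:family}, and let $g\in\NN_G(S)$ normalize both factors. The group $S/(S\cap A)$ acts faithfully on $M/A$ and preserves the oriented circle $\Lambda_1$. If $g$ centralizes $A$, it preserves the orientation of $\Lambda_1$, so it centralizes $S/(S\cap A)$ by Remark~\ref{rem:sphere}(3). It is then trivial in $W$. If $g$ inverts $A$, it inverts $S/(S\cap A)$ by the same remark. It then fixes no non-trivial element of $S$.

(3) The subgroups of order $p$ of $C_1$, $C_2$ and $C_3$ generate a group of rank three, which must contain all elements of order $p$ of $S$. An element normalizing each $C_i$ preserves the linking numbers of the circles $\Lambda_i$, and these are $\pm1$. So it preserves all three orientations or reverses all three.
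\end{proof}

\begin{definition}
An element of $S$ is \textit{regular} if its stabilizer in $W$ is trivial. We put
$$\delta_p=\frac{\text{number of regular elements of }S}{|W|\,|S|}.$$
The \textit{weight} $\nu_p(C)$ of $C\in\HH(S)$ is the length of its $W$-orbit, with one exception: if $k=1$ and $S$ has rank three, we put $\nu_p(C)=3$.
\end{definition}

\begin{Proposition}\label{prop:weights}
If $C_1,\dots,C_t\in\HH(S)$ are pairwise non-conjugate in $G$, then
$$t\leq 4\delta_p\sum_{i=1}^t\nu_p(C_i)+\frac4p.$$
\end{Proposition}

\begin{proof}
Suppose first that $W$ fixes a member of $\HH(S)$. Then $W$ is elementary abelian of order $2^s$, and $S$ is a direct product of cyclic groups on each of which $W$ acts by signs. We can choose $s$ of these factors so that $W$ acts faithfully on their product. An element with non-trivial components in all the chosen factors is regular. Therefore
$$\delta_p\geq 2^{-s}(1-1/p)^s.$$
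By Lemma~\ref{lem:sylow} we have $s\leq2$, unless $k=1$ and $S$ has rank three. In that case $s\leq3$ and the weight is three. Since $\frac32(1-1/p)\geq1$, in both cases
$$4\delta_p\nu_p(C_i)\geq(1-1/p)^2\geq1-2/p.$$
This proves the inequality when $t\leq2$. If $t=3$, then $k=3$ and $W=W_0$. So $s\leq1$ and $4\delta_p\geq1$, and the inequality holds again.

Otherwise $W$ is transitive on $\HH(S)$ and $k$ is $2$ or $3$. Then $t=1$, the weight is $k$, and $|W|\leq4k$ by Lemma~\ref{lem:sylow}. It is enough to show that the proportion of non-regular elements in $S$ is at most $4/p$. A non-regular element is fixed by a subgroup of prime order of $W$, and the elements fixed by one such subgroup form a subgroup of index at least $p$ in $S$. If $|W|\leq6$, there are at most four subgroups of prime order, and we are done. Two cases remain.

If $k=2$ and $|W|=8$, then $W_0=\{\pm1\}^2$ and $W$ exchanges its two factors, so $W$ is dihedral. One of its five involutions is $(-1,-1)$, which fixes only the identity. The other four account for a proportion at most $4/p$.

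If $k=3$ and $|W|=12$, let $\Omega\cong\Z_p^3$ be the subgroup generated by the elements of order $p$ of $S$. The involution of $W_0$ acts on $\Omega$ as $-1$, and so fixes only the identity of $S$. The other involutions of $W$ form at most three pairs $\{w,-w\}$. For each pair, the fixed subgroups in $\Omega$ have indices $p$ and $p^2$. There is one subgroup of order three in $W$. It permutes the three factors of $\Omega$ cyclically, so its fixed subgroup has index $p^2$. The indices in $S$ are at least as large as those in $\Omega$. So the proportion is at most $3/p+4/p^2\leq4/p$.
\end{proof}

\section{Arbitrary finite groups containing hyperelliptic subgroups}\label{sect:arbitrary}

In this section we prove Theorems~\ref{th:links} and~\ref{th:groups}. We need three classical results on a finite group $F$.

The first two are due to Burnside and concern an abelian Sylow $p$-subgroup $S$ of $F$ \cite[Chapter 7]{Gor80}. Elements of $S$ which are conjugate in $F$ are conjugate in $\NN_F(S)$. If $\NN_F(S)=\CC_F(S)$, then $F$ has a normal $p$-complement.

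The third is due to Wielandt \cite{Wie54}. If $\pi$ is a set of primes and $F$ has a nilpotent Hall $\pi$-subgroup $B$, then every $\pi$-subgroup of $F$ lies in a conjugate of $B$.

\begin{definition}
Let $g_p$ denote the $p$-part of an element $g\in F$. We say that $g$ is \textit{$p$-generic} in $F$ if $\CC_F(g_p)$ has a normal $p$-complement.
\end{definition}

\begin{Lemma}\label{lem:density}
Let $p\geq5$ be a prime dividing the order of a hyperelliptic subgroup of $G$. Then at least $\delta_p|G|$ elements of $G$ are $p$-generic.
\end{Lemma}

\begin{proof}
Let $S$ be a Sylow $p$-subgroup and let $u\in S$ be regular. In $\CC_G(u)$ the normalizer of $S$ centralizes $S$, so $\CC_G(u)$ has a normal $p$-complement. The elements $g$ with $g_p=u$ are the products of $u$ with the elements of this complement, and there are $|\CC_G(u)|/|S|$ of them. Hence exactly $|G|/|S|$ elements have $p$-part conjugate to $u$, and all of them are $p$-generic. The regular elements form $\delta_p|S|$ orbits under $W$, and different orbits are not conjugate in $G$.
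\end{proof}

\begin{Lemma}\label{lem:hall}
Let $F$ be a finite group, $g\in F$, and $\pi$ a set of primes. Suppose that for every $p\in\pi$:
\begin{enumerate}
\item the Sylow $p$-subgroups of $F$ are abelian;
\item for every $p$-subgroup $P$, no prime of $\pi$ divides $|\NN_F(P)/\CC_F(P)|$;
\item $g$ is $p$-generic.
\end{enumerate}
Then $F$ has an abelian Hall $\pi$-subgroup.
\end{Lemma}

\begin{proof}
We may replace $g$ by its $\pi$-part. We use induction on $|\pi|$, the case $|\pi|\leq1$ being clear. Note that conditions (1) and (2), and the existence of a normal $p$-complement, are inherited by subgroups.

Fix $p\in\pi$. Let $H_p=\CC_F(g_p)$ and let $O$ be its normal $p$-complement. The group $O$ contains $g'=gg_p^{-1}$, and the hypotheses hold for $O$, $g'$ and $\pi\setminus\{p\}$. So $O$ has an abelian Hall $(\pi\setminus\{p\})$-subgroup $Q$. By Wielandt's theorem all such subgroups are conjugate in $O$, and we may assume that $g'\in Q$.

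The Frattini argument gives $H_p=O\,\NN_{H_p}(Q)$. Hence some Sylow $p$-subgroup $P$ of $H_p$ normalizes $Q$. It contains the central element $g_p$, and by (1) it is a Sylow subgroup of $F$. By (2), it centralizes each Sylow subgroup of $Q$. Thus $B_p=P\times Q$ is an abelian Hall $\pi$-subgroup of $H_p$ which contains $g$ and a Sylow $p$-subgroup of $F$.

For every $q\in\pi$, the group $B_q$ is abelian and contains $g$, so it lies in $H_p$. Therefore no prime of $\pi$ divides the index of $H_p$, and $B_p$ is a Hall $\pi$-subgroup of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:groups}]
Let $q$ be $4$ or an odd prime, and let $S$ be a Sylow subgroup for the prime dividing $q$. A hyperelliptic subgroup of order divisible by $q$ is conjugate to a member of $\HH(S)$. By Proposition~\ref{prop:commute}, there are at most three classes of such subgroups. In particular, at most six classes have order divisible by $3$ or by $4$. Every other order has a prime divisor $p\geq5$. So it suffices to show that at most fifteen classes have order divisible by a prime $p\geq5$.

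Suppose that $C_1,\dots,C_{16}$ represent distinct such classes. For each $i$ choose a prime $p_i\geq5$ dividing $|C_i|$. Fix a Sylow $p$-subgroup $S_p$ for each $p$. After conjugation we have $C_i\in\HH(S_{p_i})$, and we put $\nu_i=\nu_{p_i}(C_i)$. For $g\in G$, let $I(g)$ be the set of indices $i$ such that $g$ is $p_i$-generic.

\medskip

\textbf{Claim:} \textit{For every $g\in G$ we have $\sum_{i\in I(g)}\nu_i\leq3$.}

Let $\pi=\{p_i\mid i\in I(g)\}$ and let $p\in\pi$. By Lemma~\ref{lem:sylow} the group $S_p$ is abelian. If $P\leq S_p$, the Frattini argument applied to $S_p\leq\CC_G(P)$ shows that $\NN_G(P)/\CC_G(P)$ is a section of $\NN_G(S_p)/\CC_G(S_p)$. By Lemma~\ref{lem:sylow}(1), its order has no prime divisor in $\pi$. So Lemma~\ref{lem:hall} provides an abelian Hall $\pi$-subgroup $B$ of $G$.

Let $T_p$ be the Sylow $p$-subgroup of $B$, and let $\HH$ be the union of the sets $\HH(T_p)$ for $p\in\pi$. By Lemma~\ref{lem:basic}, the group $B$ normalizes every member of $\HH$, and these members commute with one another. Hence $|\HH|\leq3$ by Lemma~\ref{lem:family}.

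As $T_p$ is conjugate to $S_p$, for each $i\in I(g)$ the set $\HH$ contains a conjugate of the whole $\NN_G(S_{p_i})$-orbit of $C_i$. These subsets of $\HH$ are disjoint. This proves the Claim if no exceptional weight occurs.

If one does occur, some $T_p$ has rank three and $\HH(T_p)$ has a single member. Any other $D\in\HH$ would satisfy $D\cap T_p=1$. Then $T_p$ would act faithfully on $M/D\cong S^3$, against Remark~\ref{rem:sphere}(2). So $|\HH|=1$, the set $I(g)$ has one element, and the sum equals three. The Claim is proved.

\medskip

Averaging the Claim over $G$ and using Lemma~\ref{lem:density}, we get $\sum_i\nu_i\delta_{p_i}\leq3$. We now add the inequalities of Proposition~\ref{prop:weights} over the distinct primes $p$ among the $p_i$. This gives
$$16\leq12+4\sum_p\frac1p.$$
But there are at most sixteen such primes, all at least five, so
$$\sum_p\frac1p\leq\frac15+\frac17+\frac1{11}+\frac1{13}+\frac1{17}+\frac1{19}+\frac1{23}+\frac9{29}<1.$$
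This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:links} and Corollary~\ref{cor:three}]
Let $G$ be the finite group of orientation-preserving isometries of $M$. By the orbifold theorem \cite{BLP05} and Mostow rigidity, the deck group of a covering $M\cong\Sigma_n(L)\to S^3$ is conjugate by a diffeomorphism to a subgroup of $G$. Conjugate deck groups give the same pair $(L,n)$. By Theorem~\ref{th:groups} there are at most $21$ pairs with $n>2$. There are at most nine with $n=2$, by \cite{Ren00, MR02} and \cite[Corollary 1]{Mec18}. The upper bound in Corollary~\ref{cor:three} follows in the same way from the first paragraph of the previous proof.

To see that this bound is attained, take the alternating chain link with three components. It is hyperbolic, and any two of its components form a Hopf link. Let $n_1,n_2,n_3$ be distinct multiples of $q$, and let $M$ be the branched cover with group $\Z_{n_1}\times\Z_{n_2}\times\Z_{n_3}$ in which the $i$-th meridian generates the $i$-th factor. If the $n_i$ are large, $M$ is hyperbolic by Thurston's Dehn surgery theorem. The quotient $M/\Z_{n_i}$ is the corresponding cover of a Hopf link, which is $S^3$. So all three factors are hyperelliptic.
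\end{proof}

\begin{remark}
Theorem~\ref{th:links} fails if the components of the link are allowed different branching orders. Take a hyperbolic link with $s$ unknotted components and large distinct primes $p_1,\dots,p_s$. The cover with group $\Z_{p_1}\times\dots\times\Z_{p_s}$, defined as above, is hyperbolic. Its quotient by the cyclic subgroup of index $p_i$ is the $p_i$-fold cover of a trivial knot, hence $S^3$, for each of the $s$ values of $i$.
\end{remark}

\section{The case of non-hyperbolic manifolds}\label{sect:toroidal}

If $M$ is not hyperbolic, its deck groups need not lie in a common finite group. To prove Theorem~\ref{th:degrees} we look for a piece of the JSJ decomposition preserved by all of them, and close it up by Dehn filling. This device is used for prime degrees in \cite{BPZ08, BP08, BFMPZ18}. With composite degrees, different deck groups may act on the filled piece with the same axis, and Seifert pieces need separate treatment.

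\subsection{Preliminaries on covers of knots}

\begin{Lemma}\label{lem:eight}
In a finite group acting on a 3-manifold other than $S^3$, the hyperelliptic subgroups with connected fixed-point set have at most eight different orders.
\end{Lemma}

\begin{proof}
By \cite{BFMPZ18}, those whose order is not a power of two form at most six conjugacy classes. Suppose that $C_1,C_2,C_3$ have connected fixed-point sets and that their orders are distinct powers of two. By Proposition~\ref{prop:commute} we may assume that they commute. By Lemma~\ref{lem:family}, the non-cyclic group $C_2\times C_3$ acts freely on the circle $\Fix(C_1)$. This is impossible.
\end{proof}

Through \cite{BFMPZ18}, this lemma is the only place where we depend on the classification of finite simple groups. With Theorem~\ref{th:groups} in its place, the proof below gives Theorem~\ref{th:degrees} with $22$ instead of nine.

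For a knot $K$, we denote by $E(K)$ its exterior and by $X_n(K)$ the $n$-fold cyclic cover of $E(K)$. The boundary of $X_n(K)$ is connected.

\begin{remark}\label{rem:jsj}
We recall some standard facts; for (1) and (2) see \cite{Bud06}.
\begin{enumerate}
\item The JSJ pieces of $E(K)$ are hyperbolic manifolds, torus knot exteriors, cable spaces and composing spaces. The piece containing $\partial E(K)$ is a cable space exactly when $K$ is a cable of a non-trivial knot. It is a composing space exactly when $K$ is composite, and its fibre is then a meridian of $K$ and of each summand.
\item Given disjoint exteriors of non-trivial knots in $S^3$, replace each of them by a solid torus whose meridian is glued along the longitude of the knot. The result is $S^3$, and the cores of the solid tori form a trivial link.
\item We have $\Sigma_n(K\#K')=\Sigma_n(K)\#\Sigma_n(K')$. If $K$ is prime, then $\Sigma_n(K)$ is irreducible by the equivariant sphere theorem, and it is not $S^3$ by the Smith conjecture.
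\item Let $K$ be prime and $n\geq3$. The JSJ decomposition of $E(K)$ lifts to that of $\Sigma_n(K)$. Hyperbolic pieces lift to hyperbolic pieces and Seifert pieces to Seifert pieces, except that the 3-fold cover of the figure-eight knot is Euclidean. If there is more than one piece, the Seifert pieces have hyperbolic base orbifolds, so their fibrations are unique up to isotopy.
\end{enumerate}
Fact (4) is a consequence of the orbifold theorem; see \cite{BP01, BP08}. Indeed, the JSJ tori of $E(K)$ remain incompressible in the quotient orbifold because $K$ is prime. Every Euclidean 2-suborbifold is a torus missing $K$, because $n\geq3$ and a sphere meets $K$ in an even number of points.
\end{remark}

\begin{remark}\label{rem:torus}
Let $a\geq2$ and $c\geq1$ be coprime. The torus knot $T(a,c)$ is a regular fibre of a Seifert fibration of $S^3$. The two core circles have multiplicities $a$ and $c$, and they link the knot $c$ and $a$ times respectively. The other fibres link it $ac$ times.

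Put $d=\gcd(n,a)$ and $e=\gcd(n,c)$, and lift the fibration to $\Sigma_n(T(a,c))$. Over the knot there is one fibre, of multiplicity $n/de$. Over the first core there are $e$ fibres of multiplicity $a/d$, and over the second there are $d$ fibres of multiplicity $c/e$. These three multiplicities are pairwise coprime, and all other fibres are regular. The base is orientable of genus $(d-1)(e-1)/2$.

In particular $\Sigma_{ac}(T(a,c))$ is a circle bundle, with Euler number $\pm1$, over a surface of genus $(a-1)(c-1)/2$. Taking $a=2^i+1$ and $c=2^j+1$, where $0<i<j$ and $i+j$ is a fixed odd number, we obtain one manifold with as many degrees as we like. Such coincidences go back to Milnor \cite{Mil75}; see also \cite{BFMPZ18}. So the hypothesis on tori in Theorem~\ref{th:degrees} cannot be dropped.
\end{remark}

\subsection{Bounding the number of degrees}

\begin{proof}[Proof of Theorem~\ref{th:degrees}]
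If the theorem fails for some manifold, nine of its degrees are at least three. Let $\DD$ be a set of nine such degrees, and let $m\geq11$ be the largest.

Call a knot $K$ \textit{bad} if it is non-trivial, $X_m(K)$ contains no non-separating torus, and $\Sigma_m(K)$ is the $n$-fold cyclic branched cover of a knot for every $n\in\DD$. Bad knots exist by assumption. Choose one, $K$, for which $E(K)$ has the least number of JSJ tori. From now on $M=\Sigma_m(K)$. For $n\in\DD$ write $M\cong\Sigma_n(K_n)$, with $K_m=K$, and let $C_n$ be the deck group. We call $\Fix(C_n)$ the axis of $C_n$.

\medskip

\textbf{Step 1:} \textit{All the knots $K_n$ are prime.}

Suppose that $K$ is composite, with a prime summand $J$. By Remark~\ref{rem:jsj}(3) and the uniqueness of the prime decomposition of $M$, the manifold $\Sigma_m(J)$ is the $n$-fold cover of a prime summand of $K_n$ for each $n\in\DD$. Moreover $X_m(J)$ embeds in $X_m(K)$. So $J$ is bad, against the choice of $K$. Hence $K$ is prime, $M$ is irreducible, and every $K_n$ is prime.

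\medskip

\textbf{Step 2:} \textit{The JSJ decomposition of $M$ is not trivial.}

Suppose that it is. By Lemma~\ref{lem:eight}, $M$ is not hyperbolic. So $K$ is a torus knot. Since $m\geq 11$, the manifold $M$ is Seifert fibred over a hyperbolic orbifold, and its fibration is unique. By Remark~\ref{rem:jsj}(4), every $K_n$ is a torus knot.

The base has genus zero, because $X_m(K)$ contains no non-separating torus. Given $n$, we can therefore assume that $e=1$ in Remark~\ref{rem:torus}, after exchanging $a$ and $c$ if necessary. Since $c\geq2$, the number $d$ is the largest number of exceptional fibres of $M$ with a common multiplicity, so it does not depend on $n$. The quotient $n/d$ is either $1$ or one of at most three exceptional multiplicities. This leaves at most four values of $n$, a contradiction.

\medskip

After conjugating the groups $C_n$, we may assume that the JSJ tori of all the $E(K_n)$ lift to the same family of tori in $M$. Let $T$ be one of them. Its image in $M/C_n$ bounds a solid torus containing $K_n$ on one side, and the exterior of a non-trivial knot $J$ on the other. Hence $T$ bounds a copy of $X_j(J)$, where $j$ is the order of the stabilizer of $T$ in $C_n$. We call this copy the \textit{free side} of $T$ for $n$. The other side contains the axis of $C_n$. In particular $T$ separates $M$, and the dual graph of the decomposition is a tree.

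If $Y$ is a side of $T$, let $s(Y)$ be the unique slope on $T$ which vanishes in the rational homology of $Y$. This slope does not depend on $n$. If $Y$ is the free side for $n$, then $s(Y)$ is a lift of the longitude of $J$. Otherwise $s(Y)$ covers the meridian of $J$.

\medskip

\textbf{Step 3:} \textit{No JSJ torus is invariant under all the groups $C_n$.}

Suppose that $T$ is such a torus. Let $Y=X_m(J)$ be its free side for $m$, and let $Y'$ be the other side. Filling $Y$ along $s(Y')$ gives $\Sigma_m(J)$.

Let $n\in\DD$. If $Y$ is the free side for $n$, the filled manifold is in the same way the $n$-fold cover of a knot. If $Y'$ is the free side for $n$, the action of $C_n$ on $Y$ extends freely over the filling torus. The quotient is $S^3$ by Remark~\ref{rem:jsj}(2), so again the filled manifold is the $n$-fold cover of a knot. Since $Y\subset X_m(K)$, the knot $J$ is bad. This contradicts the choice of $K$.

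\medskip

The centre of the dual tree is invariant under all the $C_n$, so by Step 3 it is a vertex. Let $V$ be the corresponding piece. Again by Step 3, it has $b\geq2$ boundary tori. For each of them, let $Y_T$ be the side not containing $V$. Fill $V$ along all the slopes $s(Y_T)$. We obtain a closed manifold $\widehat V$, containing the link $\Gamma$ formed by the cores of the filling tori.

Each $C_n$ extends to $\widehat V$. If $Y_T$ is the free side for $n$, the stabilizer of $T$ acts freely on the filling torus. If $Y_T$ contains the axis, then $C_n$ rotates the filling torus about its core. By Remark~\ref{rem:jsj}(2), \textit{the group $C_n$ is hyperelliptic on $\widehat V$ with connected fixed-point set, and the components of $\Gamma$ other than its axis project to a trivial link in $\widehat V/C_n$}.

\medskip

\textbf{Step 4:} \textit{The piece $V$ is not hyperbolic.}

Suppose that it is. By the orbifold theorem, Mostow--Prasad rigidity and Waldhausen's theorem, we can conjugate each $C_n$ by a diffeomorphism isotopic to the identity so that it acts on $V$ by isometries. The $C_n$ then generate a finite group $F$ of isometries of $V$. This group permutes the filling slopes, and so it acts on $\widehat V$. By Lemma~\ref{lem:eight} we have $\widehat V\cong S^3$, and we may assume that $F\leq\SO(4)$.

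Both projections of $F$ to $\SO(3)$ contain an element of order $m>5$, so they are cyclic or dihedral. Hence all rotations of order at least three in $F$ lie in one maximal torus of $\SO(4)$, and they have at most two axes. So there are $n<n'$ in $\DD$ such that $C_n$ and $C_{n'}$ have the same axis $\alpha$ in $\widehat V$.

The link $\Gamma'=\Gamma\setminus\alpha$ is not empty, since $b\geq2$. The group $C_{n'}$ induces a non-trivial group $R$ of rotations of $\widehat V/C_n$. This group preserves the trivial link $\Gamma'/C_n$, and its axis misses that link. By the equivariant loop theorem \cite{MY81}, the exterior of $\Gamma'/C_n$ contains a compressing disc $\Delta$ such that each element of $R$ preserves $\Delta$ or moves it off itself.

If $\Delta$ meets the axis, it is invariant under $R$. As $R$ acts freely on $\partial\Delta$, the intersection is then a single point. So in all cases $\Delta$ lifts to a compressing disc for the exterior of $\Gamma'$ which meets $\alpha$ at most once. If $\alpha\not\subset\Gamma$, or if the disc misses $\alpha$, then $\partial V$ is compressible. Otherwise $V$ contains an annulus joining essential curves on two different boundary tori. Both conclusions contradict the hyperbolicity of $V$.

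\medskip

\textbf{Step 5:} \textit{The piece $V$ is not Seifert fibred.}

Suppose that it is. Since $b\geq2$, for each $n$ the piece of $E(K_n)$ below $V$ is a composing space or a cable space.

If it is a composing space, $V$ does not contain the axis of $C_n$, because $K_n$ is prime. By Remark~\ref{rem:jsj}(1), the filling slope on the torus facing the axis is the fibre. Moreover, the fibre of the composing space maps to a generator of $C_n$, so $C_n$ preserves every boundary torus of $V$.

If it is a cable space, no filling slope is a fibre, and the fibration extends to $\widehat V$. The covering $\widehat V\to\widehat V/C_n$ is then one of those in Remark~\ref{rem:torus}, and the solid torus replacing the companion is a neighbourhood of the second core. Hence $b=d$ if $V$ contains the axis of $C_n$, and $b=d+1$ if it does not.

The fibration of $V$ and the filling slopes do not depend on $n$. So the same case occurs for all $n\in\DD$, and by Step 3 it is the second. The base of $V$ has genus zero, since otherwise $V$ would contain a non-separating vertical torus missing the axis of $C_m$.

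If $\widehat V\not\cong S^3$, then $\widehat V=\Sigma_m(J)$ for a non-trivial torus knot $J$. The manifold $X_m(J)$ is Seifert fibred over a disc, so it contains no non-separating torus. Thus $J$ is bad and $E(J)$ has no JSJ tori, against Step 2 and the choice of $K$.

If $\widehat V\cong S^3$, then $c=e=1$ for every $n$. So $n$ is the product of $d\in\{b-1,b\}$ and the multiplicity of a fibre of $\widehat V$. A Seifert fibration of $S^3$ has at most two exceptional fibres, so there are at most six values of $n$. This is again a contradiction.

\medskip

Steps 4 and 5 exclude both types of piece, and the proof is complete.
\end{proof}

\end{document}
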